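\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}

\title[Unit distances, heights and discriminants]{Many unit distances require large heights\\ or small discriminants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

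\begin{abstract}
The counterexamples to the Erd\H os unit distance conjecture come from number fields of growing degree and bounded root discriminant. We prove that no construction of polynomial height can avoid such fields. For every $\varepsilon>0$, if $n$ points determine $n^{1+\varepsilon}$ unit distances whose directions have Mahler measure $n^{O(1)}$, then one of these directions generates a field of degree $\Theta(\log n)$ and bounded root discriminant. We also show that the bound conjectured by Erd\H os is true for points of bounded degree and polynomial height.
\end{abstract}

\maketitle

\section{Introduction}

Identify the plane with $\C$. A \emph{unit distance} of a finite set $P\subset\C$ is a pair $p,q\in P$ with $|p-q|=1$, and its \emph{direction} is the number $p-q$, defined up to sign. In 1946, Erd\H os \cite{Erd} showed that a scaled grid of $n$ points has $n^{1+c/\log\log n}$ unit distances, and he conjectured that this is optimal apart from the value of $c$.

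The conjecture was disproved by OpenAI \cite{OAI1} in 2026; see \cite{Rem} for an exposition. Sawin \cite{Saw} made the lower bound explicit, obtaining $n^{1.014}$, and larger exponents have since been announced. In the other direction, OpenAI \cite{OAI2} obtained a power saving in the $O(n^{4/3})$ bound of Spencer, Szemer\'edi and Trotter \cite{SST}. The explicit saving in the exponent given by Solymosi \cite{Sol} is about $3\cdot 10^{-150}$.

The counterexamples have an unusual ingredient. The \emph{root discriminant} of a number field $L$ is $\rd(L)=\Delta_L^{1/[L:\Q]}$, where $\Delta_L$ is the absolute value of its discriminant. The constructions use fields of degree $\Theta(\log n)$ whose root discriminants stay bounded. The only known source of such fields is the theory of class field towers, going back to Golod and Shafarevich. It is natural to ask whether these fields are needed, or whether something more elementary would do.

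This is an inverse problem. Currier and Solymosi \cite{CS} showed that $\Omega(n^{4/3})$ unit distances in $O(n^{1/3})$ directions would place many of the points in a generalized arithmetic progression, which is impossible by a theorem of Chang \cite{Cha}. They suggested that many unit distances may always force strong arithmetic structure. Their argument, like those of \cite{OAI2,Sol}, needs an exponent at or very near $4/3$. At smaller exponents, where examples actually exist, certain kinds of directions have been excluded. There are only $n^{1+o(1)}$ unit distances whose directions are roots of unity, by Schwartz, Solymosi and de Zeeuw \cite{SSZ}, or lie in a multiplicative group of rank $o(\log n)$, by Schwartz \cite{Sch}.

Our main result is an inverse theorem that holds at every exponent greater than $1$. Recall that the \emph{Mahler measure} of an algebraic number $u$, with minimal polynomial $a\prod_j(X-u_j)$ over $\mathbb{Z}$, is $M(u)=|a|\prod_j\max(1,|u_j|)$.

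\begin{theorem}\label{main}
For all $\varepsilon,C>0$ there is a constant $B$ with the following property. Let $n\ge B$, and let $D$ be a set of algebraic numbers of Mahler measure at most $n^C$. Suppose that some set of $n$ points determines at least $n^{1+\varepsilon}$ unit distances with directions in $D$. Then there is $u\in D$ such that
\[
B^{-1}\log n\le[\Q(u):\Q]\le B\log n\qquad\text{and}\qquad \rd(\Q(u))\le B.
\]
\end{theorem}

By removing all such $u$ from $D$, we see that they account for all but $n^{1+\varepsilon}$ of the unit distances with directions in $D$. Nothing is assumed about the points, or about the number, the degrees or the multiplicative rank of the directions. The hypothesis holds for every root of a nonzero integer polynomial whose coefficients have absolute values summing to at most $n^C$. It allows all roots of unity, and all rational directions with denominators of polynomial size. After a rotation it also holds in the constructions of \cite{Erd,OAI1,Saw}.

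Theorem \ref{main} has a converse. Together they determine over which fields of coordinates the conjecture survives at polynomial height.

\begin{cor}\label{iff}
Let $\mathcal F\subset\R$ be a field of algebraic numbers, possibly of infinite degree. Consider the following statements.
\begin{enumerate}[(a)]
\item For every $B$, only finitely many number fields $K\subset\mathcal F$ have $\rd(K)\le B$.
\item For every $C$, any $n$ points determine at most $n^{1+o(1)}$ unit distances whose directions lie in $\mathcal F+i\mathcal F$ and have Mahler measure at most $n^C$.
\end{enumerate}
Then (a) implies (b). If $2^{1/4}\in\mathcal F$, then (a) and (b) are equivalent.
\end{cor}

For instance, an abelian field of degree $d$ has root discriminant at least $\sqrt d$, by the conductor-discriminant formula. So cyclotomic fields give no counterexample of polynomial height. For points of bounded degree we obtain the conjecture in its original, sharp form.

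\begin{theorem}\label{sharp}
Let $P$ be a set of $n\ge3$ algebraic numbers, each of degree at most $C$ and Mahler measure at most $n^C$. Then $P$ determines at most $n^{1+O_C(1/\log\log n)}$ unit distances.
\end{theorem}

This covers rational points whose coordinates have numerators and denominators of polynomial size. It does not follow directly from the divisor bound, since the least common denominator can be exponential in $n$.

Unrelated denominators are also the main obstacle in Theorem \ref{main}. We remove them by multiplying certain $2\times2$ matrices along walks in the unit distance graph. These are, up to normalization, the Lax matrices of the discrete bicycle transformation \cite{TT}. We observe that a pole at a single vertex of a walk cancels in the product. The resulting numbers lie in one lattice, and we bound the discriminant using the reverse Minkowski theory of Regev and Stephens-Davidowitz, the slicing theorem of Klartag and Lehec, and Kneser's theorem for field extensions. From \cite{OAI2,Sol} we take the idea of studying $(p-q)(\bar p-\bar q)=1$ at every place, in a subgraph chosen so that rare poles seldom occur at both ends of an edge.

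\section{Preliminaries}\label{prelim}

We collect here the facts about heights and lattices that we need. All logarithms are natural unless a base is shown.

\begin{defn}
Let $L$ be a number field of degree $d$ with ring of integers $\OO_L$. By a \emph{place} $v$ we mean either one of the $d$ embeddings $\sigma:L\to\C$, with $|x|_\sigma=|\sigma x|$, or a nonzero prime ideal $\pp$, with $|x|_\pp=(N\pp)^{-\ord_\pp x}$. The \emph{height} of $x\in L$ is
\[
h(x)=\frac1d\sum_v\log\max(1,|x|_v).
\]
\end{defn}

The product formula says that $\prod_v|x|_v=1$ for $x\neq0$. The height does not depend on $L$, it is the same for conjugate numbers, and $\log M(x)=[\Q(x):\Q]\,h(x)$. Moreover
\[
h(1/x)=h(x),\qquad h(xy)\le h(x)+h(y),\qquad h(x_1+\dots+x_r)\le\log r+\textstyle\sum_jh(x_j);
\]
see \cite{BG}. For number fields $K,K'$ we have $\rd(K)\le\rd(KK')\le\rd(K)\rd(K')$. Since $\zeta_L(s)\le\zeta(s)^d$ for $s>1$,
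\begin{equation}\label{ideals}
\#\{\text{nonzero ideals of $\OO_L$ of norm at most }Y\}\le Y^s\zeta(s)^d .
\end{equation}

Our first tool is the uniform Bogomolov theorem for tori, due to Bombieri and Zannier \cite{BZ}; see also \cite[Section 4.2]{BG}.

\begin{theorem}\label{bz}
For every $\ell$ there are $\eta_\ell>0$ and $N_\ell$ such that, for each nonzero algebraic $x$, the equation $u_1+\dots+u_\ell=x$ has at most $N_\ell$ algebraic solutions with all $h(u_j)\le\eta_\ell$ and no vanishing nonempty subsum.
\end{theorem}

The cited theorem counts the small points that lie on no positive-dimensional torus coset in the hypersurface, with constants that depend only on $\ell$ and the degree. A point on such a coset satisfies $\sum_j u_jt^{a_j}=x$ identically in $t$, for some integers $a_j$ that are not all zero, and so it has a vanishing subsum. The path counting argument of \cite{SSZ} now deals with directions of very small height. Here and below we use that a graph of average degree $k$ has a subgraph of minimum degree at least $k/2$.

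\begin{cor}\label{small}
For every $\varepsilon>0$ there is $\eta>0$ such that $n$ points determine $O_\varepsilon(n^{1+\varepsilon})$ unit distances whose directions are algebraic of height at most $\eta$.
\end{cor}

\begin{proof}
Put $\ell=\lceil1/\varepsilon\rceil$ and $\eta=\eta_\ell$. Suppose the graph of these unit distances has a subgraph of minimum degree $k>2^\ell$. From a fixed vertex there are at least $(k-2^\ell)^\ell$ walks of length $\ell$ whose steps have no vanishing subsum. At most $N_\ell$ of them end at any one point. Hence $k\le2^\ell+(N_\ell n)^{1/\ell}$.
\end{proof}

The second tool is the linear analogue of Kneser's theorem, due to Hou, Leung and Xiang \cite{HLX}. Dimensions are over $\Q$, and $VW$ is the span of all products $vw$ with $v\in V$ and $w\in W$.

\begin{theorem}\label{kneser}
Let $V,W$ be nonzero subspaces of a number field $L$, and let $F$ be the subfield $\{x\in L:xVW\subset VW\}$. Then $\dim VW\ge\dim V+\dim W-\dim F$.
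\end{theorem}

The last tool concerns lattices in Euclidean space. The determinant $\det\Lambda$, the dual $\Lambda^*$ and the covering radius $\mu(\Lambda)$ are taken inside the real span of $\Lambda$. The zero lattice has determinant $1$. A quotient by a primitive sublattice is given the metric of orthogonal projection. A lattice is \emph{stable} if it has determinant $1$ and every sublattice has determinant at least $1$.

\begin{theorem}\label{cover}
There is an absolute constant $C_0$ such that every stable lattice of rank $r$ has covering radius at most $C_0\sqrt r$.
\end{theorem}

Regev and Stephens-Davidowitz \cite[Section 6]{RS} deduced this from Bourgain's slicing conjecture, which Klartag and Lehec \cite{KL} have since proved. We will use it in the following form.

\begin{cor}\label{lattice}
Let $\Lambda$ be a lattice of rank at most $d$, and let $s\ge1$. Let $\Lambda_s$ minimize $\det\Lambda'/s^{\rank\Lambda'}$ among all sublattices $\Lambda'\subset\Lambda$, including zero. Then $\Lambda_s$ is primitive, $\det\Lambda_s\le s^d$, and
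\begin{enumerate}[(a)]
\item $\mu(\Lambda_s)\le C_0s\sqrt d$;
\item the vectors of $\Lambda$ of length at most $\sqrt d$ lie in $e^{O(d/s)}$ cosets of $\Lambda_s$.
\end{enumerate}
\end{cor}

\begin{proof}
The first two assertions are immediate from minimality. Let $\Gamma$ be any lattice all of whose quotients $\Gamma'$ satisfy $\det\Gamma'\le t^{\rank\Gamma'}$. In the canonical filtration of $\Gamma$ (see \cite[Section 2]{RS}), the successive quotients are dilates of stable lattices by increasing factors. The last factor is at most $t$. The square of the covering radius is subadditive along a filtration, so Theorem \ref{cover} gives $\mu(\Gamma)\le C_0t\sqrt{\rank\Gamma}$.

By minimality this applies to $\Gamma=\Lambda_s$ with $t=s$, which proves (a). Minimality also shows that every rank $j$ sublattice of $Q=\Lambda/\Lambda_s$ has determinant at least $s^j$. So it applies to $\Gamma=Q^*$ with $t=1/s$, and $\mu:=\mu(Q^*)\le C_0\sqrt d/s$.

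Let $r=\rank Q$, and let $\mathcal V$ be the Voronoi cell of $Q^*$. It is centrally symmetric and lies in the ball of radius $\mu$. Pairing $w$ with $-w$ gives
\[
s^{-r/2}=\sum_{y\in Q^*}\int_{\mathcal V}e^{-\pi s\|y+w\|^2}\,dw\ge e^{-\pi s\mu^2}\det Q^*\sum_{y\in Q^*}e^{-\pi s\|y\|^2}.
\]
By Poisson summation, this says that $\sum_{x\in Q}e^{-\pi\|x\|^2/s}\le e^{\pi s\mu^2}$. So $Q$ has at most $e^{\pi(1+C_0^2)d/s}$ vectors of length at most $\sqrt d$, which proves (b).
\end{proof}

\section{Points of polynomial height}

In this section we prove two statements about unit distances between algebraic points. They imply Theorem \ref{sharp}, and both are used again for Theorem \ref{main}. The first lets us work in a single field.

\begin{lemma}\label{galois}
Let $P\subset\C$ be finite, with $[\Q(p,\bar p):\Q]\le m$ for all $p\in P$. Then all but at most $4m|P|$ of its unit distances $pq$ satisfy $\Q(p,\bar p)=\Q(q,\bar q)$.
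\end{lemma}

\begin{proof}
Let $\Gamma$ be the Galois group over $\Q$ of a finite normal extension containing all these fields. Let $\Gamma_p$ be the subgroup fixing $p$ and $\bar p$, which has index at most $m$.

Fix $q$, and suppose that $\gamma\in\Gamma_p$ for three points $p$ at unit distance from $q$. Then the irreducible conics $(Z-q)(W-\bar q)=1$ and $(Z-\gamma q)(W-\gamma\bar q)=1$ share three points $(p,\bar p)$. Their equations differ by a polynomial of degree at most one, which must therefore vanish. Thus $\gamma\in\Gamma_q$. It follows that
\[
\sum_{p:\,|p-q|=1}|\Gamma_p\setminus\Gamma_q|\le2|\Gamma|.
\]
Each nonzero term is at least $|\Gamma_p|/2\ge|\Gamma|/(2m)$, so at most $4m$ terms are nonzero. If the fields of $p$ and $q$ differ, then one of $\Gamma_p\setminus\Gamma_q$ and $\Gamma_q\setminus\Gamma_p$ is nonempty. Summing over $q$ proves the lemma.
\end{proof}

The second says that a point has few neighbors of smaller height. A related comparison of heights along edges appears in \cite[Section 5]{Sol}.

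\begin{prop}\label{degenerate}
Let $L\subset\C$ be a number field of degree $d$, and let $t\ge2$. Let $P$ be a finite nonempty set such that $p,\bar p\in L$ and $h(p)\le t$ for all $p\in P$. Then some point of $P$ is at unit distance from at most $\exp(O(dt/\log t))$ points of $P$. The implied constant is absolute.
\end{prop}

\begin{proof}
Take $p\in P$ of largest height. For $q\in P$ with $|p-q|=1$, let $\xi_q$ be the column vector $(q,1)$. Since $\bar q=\bar p+1/(q-p)$, the matrix
\[
g=\begin{pmatrix}\bar p&1-p\bar p\\1&-p\end{pmatrix}
\qquad\text{satisfies}\qquad \det g=-1,\quad g\xi_q=(q-p)\binom{\bar q}{1}.
\]
Let $\|\cdot\|_v$ be the maximum norm at primes and the Euclidean norm at embeddings. Let $e^{\tau_v}\ge1$ be the operator norm of $g$ at $v$. At a prime it equals $\max(1,|p|_v)\max(1,|\bar p|_v)$, and at an embedding it is within an absolute factor of this. With the product formula, we obtain
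\begin{equation}\label{sums}
\sum_v\tau_v=2d\,h(p)+O(d),\qquad \sum_v\log\big(\|\xi_q\|_v\|g\xi_q\|_v\big)=2d\,h(q)+O(d).
\end{equation}

At each $v$, the Smith normal form or the singular value decomposition of $g$ gives a norm-preserving linear change of coordinates $\xi\mapsto(a,b)$ such that
\[
\|\xi\|_v\|g\xi\|_v=\max(|a|_v,|b|_v)\cdot\max(e^{\tau_v}|a|_v,e^{-\tau_v}|b|_v).
\]
This is exact at primes, and holds up to a factor of $2$ at embeddings. Define
\[
N_{v,\rho}(\xi)=\max(e^{\rho/2}|a|_v,e^{-\rho/2}|b|_v).
\]
For $\xi=\xi_q$, let $\rho_v(q)$ be the point of $[0,2\tau_v]$ nearest to $\log|b/a|_v\in[-\infty,\infty]$. According as $\log|b/a|_v$ lies below, in or above this interval, the product of the two maxima above is $e^{\tau_v}|a|_v^2$, $e^{\tau_v}|ab|_v$ or $e^{-\tau_v}|b|_v^2$. In each case it equals $e^{\tau_v}N_{v,\rho_v(q)}(\xi_q)^2$. Since $h(q)\le h(p)$, it follows from \eqref{sums} that
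\begin{equation}\label{short}
\prod_vN_{v,\rho_v(q)}(\xi_q)\le e^{O(d)}.
\end{equation}
Now round $\rho_v(q)$ down to an integer at each embedding. This preserves \eqref{short}. Call the resulting list $(\rho_v(q))_v$ the \emph{type} of $q$.

We first show that $e^{O(d)}$ neighbors share any given type. Fix a type, and write $N_v$ for its norms. At a prime we have $|\det(\xi,\xi')|_v\le N_v(\xi)N_v(\xi')$. At an embedding, the unit sphere of $N_v$ can be cut into $O_\kappa(1)$ parts so that $|\det(\xi,\xi')|\le\kappa$ within each part. The number of parts is uniform because $(a,b)\mapsto(e^{\rho/2}a,e^{-\rho/2}b)$ has determinant $1$. Suppose that $q\neq q'$ have this type, and that their normalized vectors lie in the same part at every embedding. Then \eqref{short} gives
\[
1=\prod_v|q-q'|_v=\prod_v|\det(\xi_q,\xi_{q'})|_v\le\kappa^de^{O(d)},
\]
which is false for a small absolute $\kappa$. So a type has at most $O_\kappa(1)^d$ members.

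It remains to count types. At a prime, $2\tau_\pp=e_\pp\log N\pp$ for an integer $e_\pp\ge0$, and $\rho_\pp$ takes at most $1+e_\pp$ values. The number of types is thus at most $\prod_\sigma(1+2\tau_\sigma)\prod_\pp(1+e_\pp)$, where $\sum_v\tau_v=O(dt)$. By the AM-GM inequality, the embeddings contribute $\exp(O(d\log t))$. There are at most $d\sqrt t$ primes of norm at most $\sqrt t$, and in the same way they contribute $\exp(O(d\sqrt t\log t))$. The other primes have $\sum e_\pp=O(dt/\log t)$, and $1+e_\pp\le2^{e_\pp}$. All three factors are $\exp(O(dt/\log t))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Partition $P$ according to the field $\Q(p,\bar p)$, which has degree at most $C^2$. By Lemma \ref{galois}, $O_C(n)$ unit distances join different parts. Within each part, apply Proposition \ref{degenerate} with $t=2+C\log n$, delete the point it provides, and repeat. Each deletion removes $n^{O_C(1/\log\log n)}$ unit distances.
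\end{proof}

\section{Fields with many small elements}

By Minkowski's theorem, a field of bounded root discriminant has exponentially many integers in a box of bounded side lengths. We need a converse.

\begin{theorem}\label{field}
For all $c,T>0$ there is $B$ with the following property. Let $L$ be a number field of degree $d$. Let $\fa\supset\OO_L$ be a fractional ideal, and let $r_\sigma=r_{\bar\sigma}\ge1$ satisfy
\[
[\fa:\OO_L]\prod_\sigma r_\sigma\le e^{Td}.
\]
Suppose that at least $e^{cd}$ elements $x\in\fa$ have $|\sigma x|\le r_\sigma$ for all $\sigma$. Then $L$ has a subfield $F$ with $[L:F]\le B$ and $\rd(F)\le B$.
\end{theorem}

Give $L\otimes\R$ the norm $\|x\|^2=\sum_\sigma|\sigma x|^2$. For a $\Q$-subspace $V\subset L$, put
\[
H(V)=\log\det(V\cap\OO_L),
\]
so that $H(L)=\frac12\log\Delta_L$. We record three standard properties.

\begin{lemma}\label{H}
A rank $r$ sublattice of a fractional ideal $\fb$ has determinant at least $(N\fb)^{r/d}$. For subspaces $V,W$ and nonzero $a\in L$,
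\[
H(V+W)\le H(V)+H(W),\qquad H(aV)\le H(V)+d\,h(a).
\]
\end{lemma}

\begin{proof}
By AM-GM, a nonzero element of $\fb$ has length at least $\sqrt d\,(N\fb)^{1/d}$. By Minkowski's theorem, a lattice $\Lambda$ of rank $r\ge1$ has a nonzero vector of length at most $\sqrt r(\det\Lambda)^{1/r}$. This gives the first statement, and in particular $H\ge0$. The second then follows from $\det(\Lambda+\Lambda')\det(\Lambda\cap\Lambda')\le\det\Lambda\det\Lambda'$.

For the third, the ideal $\fb=\{x\in\OO_L:ax\in\OO_L\}$ has norm $\prod_\pp\max(1,|a|_\pp)$. The lattice $V\cap\fb$ has index at most $N\fb$ in $V\cap\OO_L$. Multiplication by $a$ maps it into $aV\cap\OO_L$, and expands volumes by a factor of at most $\prod_\sigma\max(1,|\sigma a|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{field}]
Implied constants may depend on $c$ and $T$. We find a large subspace $V$ with $H(V)=O(d)$, and enlarge it until it is close to a multiple of a subfield.

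\medskip
\noindent\textbf{Claim 1:} There is a subspace $V$ with $\dim V=\Omega(d)$ and $H(V)=O(d)$.

\begin{proof}
Let $\Lambda$ be $\fa$ with the squared norm $\sum_\sigma|\sigma x|^2/r_\sigma^2$. It has at least $e^{cd}$ vectors of length at most $\sqrt d$. By Corollary \ref{lattice}(b), with a large constant $s$, some coset of $\Lambda_s$ contains $e^{cd/2}$ of them. Distinct vectors of $\Lambda$ are at distance at least $e^{-T}\sqrt d$, by AM-GM. Comparing volumes gives $e^{cd/2}\le(1+2e^T)^{\rank\Lambda_s}$. So the span $V$ of $\Lambda_s$ over $\Q$ has dimension $\Omega(d)$. Passing from $\Lambda_s$ to $V\cap\OO_L$ and returning to the standard norm multiplies the determinant by at most $[\fa:\OO_L]\prod r_\sigma$. Hence $H(V)\le d\log s+Td$.
\end{proof}

Now let $V$ be any subspace with $m:=\dim V=\Omega(d)$ and $H(V)=O(d)$. Apply Corollary \ref{lattice} to $\Lambda=V\cap\OO_L$, with the standard norm and $\log s=10H(V)/m=O(1)$. Let $V_1$ be the span of $\Lambda_s$ over $\Q$. Minimality and the bound $\det\Lambda_s\ge1$ give $s^{-\dim V_1}\le e^{H(V)}s^{-m}$. If $s>1$, this implies $\dim V_1\ge0.9m$. If $s=1$, we may simply take $\Lambda_s=\Lambda$. Thus
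\[
\dim V_1\ge0.9m,\qquad H(V_1)=O(d),\qquad \mu:=\mu(\Lambda_s)=O(\sqrt d).
\]
An algebraic integer $a\in L$ has $h(a)\le\|a\|/\sqrt d$. So every element of $\Lambda_s$ of length $O(\mu)$ has height $O(1)$. Fix a nonzero $a_0\in\Lambda_s$ of length at most $3\mu$. For $a\in V_1$, consider the linear map
\[
\varphi_a:V\to L/a_0V,\qquad x\mapsto ax,
\]
and let $k$ be the largest rank of any $\varphi_a$.

\medskip
\noindent\textbf{Claim 2:} If $k\ge m/10$, there is a subspace $V'$ with $\dim V'\ge1.05m$ and $H(V')=O(d)$.

\begin{proof}
Let $f(a)$ be a $k\times k$ minor of $\varphi_a$ that does not vanish identically. It is a homogeneous polynomial of degree $k$ on $V_1\otimes\R$. Let $y$ maximize $|f|$ on the ball of radius $100\mu$, and choose $a\in\Lambda_s$ with $\|y-a\|\le\mu$. We show that $\rank\varphi_a\ge k/2$.

Otherwise, the polynomial $\psi(z)=f(a+z(y-a))$ has a zero of order at least $k/2$ at $z=0$. For real $z\in[-100,100]$, the argument of $f$ has length at most $300\mu$, so $|\psi(z)|\le3^k|f(y)|$. A polynomial of degree at most $k$ that is bounded by $1$ on $[-1,1]$ is bounded by $(1+\sqrt2)^k$ on the unit disc, by Bernstein's inequality. Hence $|\psi(z)|\le9^k|f(y)|$ for complex $|z|\le100$. The Schwarz lemma now gives
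\[
|f(y)|=|\psi(1)|\le100^{-k/2}\,9^k\,|f(y)|,
\]
a contradiction.

So $V'=a_0V+aV$ has dimension at least $m+k/2$. Both $a_0$ and $a$ have height $O(1)$, and Lemma \ref{H} gives $H(V')=O(d)$.
\end{proof}

\noindent\textbf{Claim 3:} If $k<m/10$, there is a subfield $F$ with $[L:F]=O(1)$ and $\rd(F)=O(1)$.

\begin{proof}
Choose $a\in V_1$ with $\rank\varphi_a=k$, and let $W=\ker\varphi_a$, so that $\dim W>0.9m$. For every $b\in V_1$, the map $\varphi_b$ sends $W$ into the image of $\varphi_a$. Indeed, otherwise in suitable bases some $(k+1)\times(k+1)$ minor of $\varphi_{a+zb}$ would have a nonzero linear term in $z$, contrary to the choice of $k$. Thus $V_1W\subset a_0V+aV$, and $\dim V_1W<1.1m$.

By Theorem \ref{kneser}, $V_1W$ is a vector space over a subfield $F$ of degree $d_F>0.7m$. Its dimension over $F$ must then be $1$. It follows that $d_F<1.1m$, and that $V_2=a_0^{-1}V_1$ is contained in $F$. We have $\dim V_2\ge0.8d_F$ and $H(V_2)=O(d)$.

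We now use the standard norm of $F$, which is no larger than the one inherited from $L$. The lattice $\Lambda_2=V_2\cap\OO_F$ has determinant at most $e^{O(d)}$. The vectors of $\OO_F^*$ orthogonal to $\Lambda_2$ form a lattice of rank at most $0.2d_F$ and determinant $\Delta_F^{-1/2}\det\Lambda_2$. The dual lattice $\OO_F^*$ is isometric to the inverse different, a fractional ideal of norm $1/\Delta_F$. Applying Lemma \ref{H} in $F$ gives
\[
\Delta_F^{-1/2}\det\Lambda_2\ge\Delta_F^{-0.2}.
\]
So $\Delta_F\le e^{O(d)}$. Since $d_F=\Omega(d)$, the claim follows.
\end{proof}

Start with the subspace of Claim 1, and replace $V$ by $V'$ for as long as Claim 2 applies. The dimension cannot exceed $d$, so this happens $O(1)$ times, and all constants remain bounded in terms of $c$ and $T$. Claim 3 then finishes the proof.
\end{proof}

\section{Proof of the main theorem}

We first describe the plan. The results above reduce Theorem \ref{main} to a graph whose directions all generate one field $L$ of degree $d=\Theta(\log n)$, and whose vertices have bounded height. We would like to apply Theorem \ref{field} to the vertices or the directions. However, their denominators may be unrelated, so they need not lie in any small fractional ideal.

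We therefore pass to a subgraph in which a prime that divides few denominators rarely divides those of two adjacent vertices. To each walk we attach a matrix. This matrix determines the walk, and it is integral at any prime that affects only nonconsecutive interior vertices. The entries of these matrices give exponentially many numbers with nearly the same denominators, as Theorem \ref{field} requires.

\begin{proof}[Proof of Theorem \ref{main}]
Implied constants may depend on $\varepsilon$ and $C$, and $n$ is large in terms of these. Let $G$ be the graph of unit distances with directions in $D$. We call a subgraph \emph{dense} if its average degree is at least $n^\gamma$, for some $\gamma>0$ depending only on $\varepsilon$ and $C$. We will replace $G$ by a dense subgraph a bounded number of times.

By Corollary \ref{small}, applied with $\varepsilon/2$, we may assume that every direction has height at least a constant $\eta>0$. Every direction then has degree at most $C\eta^{-1}\log n$.

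We will twice use the following remark: a dense graph has a dense subgraph whose vertices are all within $O(1)$ steps of one vertex. To see this, pass to a subgraph of minimum degree at least $n^\gamma/2$, and let $B_j$ be the ball of radius $j$ about a vertex. For some $j\le2/\gamma$ we have $|B_{j+1}|\le n^{\gamma/2}|B_j|$. Then $B_{j+1}$ spans a graph of average degree at least $n^{\gamma/2}/2$. After we translate the center to $0$, each vertex of this graph is a sum of $O(1)$ directions.

\medskip
\noindent\textbf{Claim 1:} We may assume that every direction in $G$ generates the same field $L$, of degree $d=\Theta(\log n)$, and that every vertex $z$ satisfies $z,\bar z\in L$ and $h(z)\le t$, where $t=O(1)$.

\begin{proof}
Apply the remark. A direction $u$ has $\bar u=1/u$, so each field $\Q(z,\bar z)$ has degree at most $m=(\log n)^{O(1)}$. Delete the exceptional edges of Lemma \ref{galois}, and take a component of largest average degree. This component is dense, and all its vertices have the same field $E$.

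The field $E$ has at most $m^{\log_2m}=n^{o(1)}$ subfields. Indeed, they correspond to the groups between a Galois group and a fixed subgroup of index at most $m$, and each such group is generated by that subgroup and at most $\log_2m$ of its cosets. So for some $L\subset E$, the edges with $\Q(u)=L$ form a dense graph. Its directions have height at most $(C\log n)/d$, where $d=[L:\Q]=O(\log n)$.

Apply the remark again, to this last graph. Now $z,\bar z\in L$ and $h(z)\le t:=(C_1\log n)/d$ for every vertex, where the constant $C_1$ is large enough that $t\ge2$. Proposition \ref{degenerate}, applied to the vertices of a subgraph of large minimum degree, gives
\[
n^\gamma/2\le\exp\big(O(\log n/\log t)\big).
\]
Hence $t=O(1)$ and $d=\Omega(\log n)$.
\end{proof}

Call a vertex $z$ \emph{singular} at a prime $\pp$ of $L$ if $z$ or $\bar z$ is not integral at $\pp$. The primes at which a given vertex is singular satisfy
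\begin{equation}\label{sing}
\sum\log N\pp\le2td.
\end{equation}
For a walk $\omega=(z_0,\dots,z_\ell)$ in $G$, with steps $u_j=z_j-z_{j-1}$, define a matrix over $L[\lambda]$ by
\[
\Phi(\omega)=A(u_1)A(u_2)\cdots A(u_\ell),\qquad A(u)=\begin{pmatrix}\lambda&u\\u^{-1}&\lambda\end{pmatrix}.
\]
The walk is \emph{non-backtracking} if $u_j+u_{j+1}\ne0$ for all $j$.

\medskip
\noindent\textbf{Claim 2:} A non-backtracking walk $\omega$ of length $\ell$ is determined by $z_0$ and $\Phi(\omega)$. If neither end of $\omega$ is singular at $\pp$, and no two consecutive vertices are both singular at $\pp$, then all coefficients of the entries of $\Phi(\omega)$ are integral at $\pp$.

\begin{proof}
At $\lambda=1$, the matrix $A(u)$ is the column $(u,1)$ times the row $(u^{-1},1)$. Therefore
\[
\Phi(\omega)\big|_{\lambda=1}=\prod_{j=1}^{\ell-1}\Big(1+\frac{u_{j+1}}{u_j}\Big)\cdot\binom{u_1}{1}\begin{pmatrix}u_\ell^{-1}&1\end{pmatrix}.
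\]
The scalar is nonzero, so the column space of this matrix determines $u_1$. Since $A(u_1)$ is invertible over $L(\lambda)$, we can cancel it and continue.

For the second statement, note that $u_j^{-1}=\bar z_j-\bar z_{j-1}$. So $A(u_j)$ is integral if neither $z_{j-1}$ nor $z_j$ is singular. Suppose that $z_j$ is singular, and write $u=u_j$ and $u'=u_{j+1}$. Then $z_{j-1}$ and $z_{j+1}$ are not singular, so both
\[
u+u'=z_{j+1}-z_{j-1}\qquad\text{and}\qquad \frac1u+\frac1{u'}=\bar z_{j+1}-\bar z_{j-1}
\]
are integral. Their product is $2+u/u'+u'/u$, which forces $u/u'$ to be a unit at $\pp$. Hence
\[
A(u)A(u')=\begin{pmatrix}\lambda^2+u/u'&\lambda(u+u')\\ \lambda(1/u+1/u')&\lambda^2+u'/u\end{pmatrix}
\]
is integral. The pairs of factors belonging to different singular positions are disjoint. So $\Phi(\omega)$ is a product of integral matrices.
\end{proof}

\noindent\textbf{Claim 3:} There are constants $c,T>0$ such that the following holds for every $\delta>0$. There are a set $S$ of primes with $\sum_{\pp\in S}\log N\pp=O_\delta(d)$, and a set $X\subset L$ with $|X|\ge e^{cd}$, such that every $x\in X$ satisfies
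\[
h(x)\le T\qquad\text{and}\qquad\sum_{\pp\notin S,\ \ord_\pp x<0}\log N\pp\le\delta d.
\]

\begin{proof}
Let $G$ have average degree at least $n^\gamma$, and put $\theta=\gamma/2$ and $\ell=\lceil5/\gamma\rceil$. Write $e(U)$ for the number of edges inside a vertex set $U$. Choose a nonempty $U$ maximizing $e(U)/|U|^{1+\theta}$. It spans a graph of average degree at least $n^{\gamma/2}$, and
\begin{equation}\label{expand}
e(U')\le(|U'|/|U|)^{1+\theta}e(U)\qquad\text{for all }U'\subset U.
\end{equation}
Let $U_\pp$ be the set of vertices of $U$ that are singular at $\pp$. By \eqref{sing}, we have $\sum_\pp|U_\pp|\log N\pp\le2td|U|$. Choose $\beta>0$ with $4\ell t\beta^\theta=\delta$, and let $S_0$ consist of the primes with $|U_\pp|\ge\beta|U|$. Then $\sum_{\pp\in S_0}\log N\pp\le2td/\beta$.

Define the \emph{weight} of an edge to be the sum of $\log N\pp$ over the primes $\pp\notin S_0$ at which both its ends are singular. By \eqref{expand}, the edges inside $U$ have total weight
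\[
\sum_{\pp\notin S_0}e(U_\pp)\log N\pp\le\beta^\theta e(U)\sum_\pp\frac{|U_\pp|}{|U|}\log N\pp\le\frac{\delta d}{2\ell}\,e(U).
\]
So at least half of them have weight at most $\delta d/\ell$. These edges contain a subgraph of minimum degree at least $n^{\gamma/2}/4$. In that subgraph, at least $(n^{\gamma/2}/4-1)^\ell\ge n^2$ non-backtracking walks of length $\ell$ start at a fixed vertex. At least $n$ of them end at a common vertex, and we keep only these. Let $S$ consist of $S_0$ and the primes at which one of the two common ends is singular.

By Claim 2, our walks have distinct matrices $\Phi(\omega)$. Each matrix is described by $4(\ell+1)$ coefficients. So one of these coefficients takes at least $n^{1/(4\ell+4)}\ge e^{cd}$ values, and we let $X$ be the set of these values. Each is a sum of at most $2^\ell$ products of at most $\ell$ numbers $u_j^{\pm1}$, and so has height at most a constant $T$. Neither $c$ nor $T$ depends on $\delta$. Finally, by Claim 2, a prime outside $S$ at which this coefficient has a pole contributes to the weight of an edge of the walk. These $\ell$ weights add up to at most $\delta d$.
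\end{proof}

\noindent\textbf{Claim 4:} The field $L$ satisfies the hypothesis of Theorem \ref{field}, with constants depending only on $\varepsilon$ and $C$.

\begin{proof}
Take $S$ and $X$ from Claim 3, and let $J$ be a positive integer. For $x\in X$, put $m_\pp=\max(0,-\ord_\pp x)$ and $m_\sigma=\log\max(1,|\sigma x|)$. Since $h(x)\le T$, we have $\sum_vm_v\le2Td$. Record
\begin{enumerate}[(i)]
\item the set $R$ of primes outside $S$ with $m_\pp>0$;
\item the integers $m_\pp$ for $\pp\in R$;
\item the integers $k_v=\lfloor m_v/J\rfloor$, for $v$ an embedding or a prime of $S$.
\end{enumerate}
By \eqref{ideals}, there are at most $e^{s\delta d}\zeta(s)^d$ possibilities for (i), for any $s>1$. The number of vectors of $a$ nonnegative integers with sum at most $b$ is $\binom{a+b}{a}$. This is at most $(1+b/a)^a(1+a/b)^b\le e^{2\sqrt{ab}}$. Since $|R|\le2\delta d$, there are at most $e^{4d\sqrt{\delta T}}$ possibilities for (ii). Since $|S|=O_\delta(d)$ and $\sum k_v\le2Td/J$, there are $e^{O_\delta(d/\sqrt J)}$ possibilities for (iii).

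Choose first $s$ large, then $\delta$ small, and then $J$ large, so that there are at most $e^{cd/2}$ records in all. At least $e^{cd/2}$ elements of $X$ share a record. They all satisfy $x\in\fa$ and $|\sigma x|\le r_\sigma$, where
\[
\fa=\prod_{\pp\in R}\pp^{-m_\pp}\prod_{\pp\in S}\pp^{-J(k_\pp+1)},\qquad r_\sigma=e^{J(k_\sigma+1)}.
\]
Moreover, $\log[\fa:\OO_L]+\sum_\sigma\log r_\sigma\le Td+Jd+J\sum_{\pp\in S}\log N\pp=O(d)$.
\end{proof}

Theorem \ref{field} now gives a subfield $F\subset L$ with $j:=[L:F]=O(1)$ and $\rd(F)=O(1)$. Viewed as a subspace of $L$, it has
\[
H(F)=\tfrac12\log\Delta_F+\tfrac12[F:\Q]\log j=O(d).
\]
Let $u\in D$ be the direction of an edge of $G$. By Claim 1, $L=\Q(u)$ and $h(u)=O(1)$. Thus $L=F+uF+\dots+u^{j-1}F$, and Lemma \ref{H} gives $\frac12\log\Delta_L=H(L)=O(d)$. So $\Q(u)$ has degree $\Theta(\log n)$ and bounded root discriminant, as required.
\end{proof}

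We turn to the converse. It follows the pattern of the counterexample \cite{OAI1,Rem}, with algebraic units taking the place of split primes, as they do in the sum-product counterexample of Bloom, Sawin, Schildkraut and Zhelezov \cite{BSSZ}.

\begin{proof}[Proof of Corollary \ref{iff}]
Suppose that (b) fails. Theorem \ref{main} gives numbers $u\in\mathcal F+i\mathcal F$ of modulus $1$ and unbounded degree, with $\rd(\Q(u))$ bounded. The subfields $\Q(u+1/u)$ have index at most $2$ and lie in $\mathcal F$. So (a) fails.

Now suppose that $2^{1/4}\in\mathcal F$ and that (a) fails. By Hermite's theorem, there are fields $K\subset\mathcal F$ of arbitrarily large degree and bounded root discriminant. Put $\alpha=2^{1/4}i$ and $L=K(\alpha)\subset\mathcal F+i\mathcal F$. Let $d=[L:\Q]$, and let $R$ be a constant with $\rd(L)\le R^2$ for all these fields. Complex conjugation restricts to an automorphism $\iota$ of $L$ with $\iota\alpha=-\alpha$.

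Exactly $d/4$ embeddings send $\alpha$ to $2^{1/4}$, and $\sigma\mapsto\sigma\iota$ exchanges them with those that send $\alpha$ to $-2^{1/4}$. So for any positive integer $J$, there are at least $J^{d/8}$ integer functions $k$ on the embeddings such that
\[
k(\bar\sigma)=k(\sigma),\qquad k(\sigma\iota)=-k(\sigma),\qquad|k(\sigma)|<J.
\]
For each $k$, Minkowski's theorem gives a nonzero $x_k\in\OO_L$ with $|\sigma x_k|\le Re^{k(\sigma)}$ for all $\sigma$. Write $|\sigma x_k|=Re^{k(\sigma)-\delta_\sigma}$. Then $\delta_\sigma\ge0$ and $\sum\delta_\sigma\le d\log R$, and the ideal $(x_k)$ has norm at most $R^d$. By \eqref{ideals}, this ideal and the integers $\lfloor\delta_\sigma\rfloor$ together take $e^{O(d)}$ values, with a constant independent of $J$. If $J$ is a large constant, then $10^d$ of the functions $k$ share these data. Fix one of them, $k_0$, and for each of them put
\[
y_k=x_k/x_{k_0},\qquad u_k=y_k/\overline{y_k}.
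\]
Each $u_k$ is a unit of $\OO_L$ of modulus $1$. Also $\log|\sigma(u_k/u_{k'})|$ differs from $2k(\sigma)-2k'(\sigma)$ by less than $2$. Hence the $u_k$ are distinct, and $|\sigma u_k|\le Y:=e^{4J}$ for every $\sigma$.

Let $P_j=\{x\in\OO_L:\max_\sigma|\sigma x|\le jY\}$, and let $n=|P_2|$. In the norm $\max_\sigma|\sigma x|$, distinct integers are at distance at least $1$, so $10^d\le n\le(4Y+1)^d$. A maximal subset of $P_2$ with mutual distances greater than $Y$ has at most $5^d$ elements, so $n\le5^d|P_1|$. Since $P_1+u_k\subset P_2$, the set $P_2\subset\C$ has at least
\[
\tfrac12\,10^d|P_1|\ge2^{d-1}n
\]
unit distances with directions among the $u_k$. This is $n^{1+\Omega(1)}$, while $M(u_k)\le Y^d=n^{O(1)}$. So (b) fails.
\end{proof}

\section{Concluding Remarks}

At polynomial height, the suggestion of Currier and Solymosi holds for every exponent above $1$, and the structure that appears is a number field of logarithmic degree and bounded root discriminant. In particular, any elementary counterexample of polynomial height would give a new construction of such fields.

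We have not removed the height hypothesis, and our results do not improve the general upper bound for unit distances. The hypothesis is used to limit the number of places at which a direction can be large. Proposition \ref{degenerate} shows that $n$ rational points determine $n^{1+o(1)}$ unit distances as long as their numerators and denominators are at most $n^{o(\log\log n)}$. Past that range, a denominator can have $\log n$ distinct prime factors. We do not know how to exclude the possibility that these primes imitate the many small split primes of a class field tower.

\end{document}
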